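\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assump}{Assumption}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rs}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\uap}{{\mathbf u}^{\mathrm{ap}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
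\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\spec}{\mathrm{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stable pulses in FitzHugh--Nagumo systems\\with periodic microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct exponentially stable, periodically modulated pulses for FitzHugh--Nagumo systems with rapidly oscillating coefficients, and stable pulses for their two-scale limit. For slow recovery, the period and the recovery rate may be small independently of each other, and no reduction to finitely many modes is needed. Under a positivity condition on the effective memory kernel, we find the sharp threshold for the existence of fast pulses. For an arbitrary recovery rate, every exponentially stable two-scale pulse with positive speed persists in the oscillating system for all times.
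\end{abstract}

\section{Introduction}

The FitzHugh--Nagumo equations \cite{NAY62}
\[
u_t=u_{xx}+f(u)-v,\qquad v_t=\delta(u-bv),\qquad f(u)=u(1-u)(u-a),
\]
are a basic model of an excitable medium. If $0<a<1/2$, $b>0$ is not too large, and the recovery rate $\delta$ is small, they have a fast pulse, which consists of a front, a long plateau, a back, and a tail \cite{Car77,Has76}. This pulse is stable \cite{Jon84,Yan85}.

We study the heterogeneous version considered by Gurevich and Reichelt \cite{GR18},
\begin{equation}\label{eq:Seps}\tag{S$_\eps$}
\begin{aligned}
u_t&=u_{xx}+f(u)-\alpha(\tfrac x\eps)v,\\
v_t&=\delta\Big[\big(\eps^2d(\tfrac x\eps)v_x\big)_x-b(\tfrac x\eps)v+\beta(\tfrac x\eps)u\Big],
\end{aligned}
\end{equation}
where $x\in\rr$ and the coefficients are bounded functions on $\rs=\rr/\mathbb Z$. In \cite{GR18} the factor $\delta$ is absorbed in the coefficients. As $\eps\to0$, one obtains the two-scale system
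\begin{equation}\label{eq:S0}\tag{S$_0$}
\begin{aligned}
U_t&=U_{xx}+f(U)-\int_0^1\alpha(y)V(t,x,y)\dd y,\\
V_t&=\delta\big[-\cL V+\beta(y)U\big],\qquad\quad \cL V:=-(d(y)V_y)_y+b(y)V.
\end{aligned}
\end{equation}

The main theorem of \cite{GR18} gives a pulse of \eqref{eq:S0} if $\alpha$ is a finite sum of eigenfunctions of $\cL$ and a resulting system of ODEs, the guiding system, has a homoclinic orbit. Stability is inherited from the guiding system, for which it is assumed. Continuous spectrum is treated only numerically. Apart from a special case that reduces exactly to constant coefficients, the conclusion for \eqref{eq:Seps} is an approximation on bounded time intervals. Mielke and Reichelt \cite{MR21} rewrote \eqref{eq:S0} as a scalar equation with memory and constructed fronts when the feedback is activating. They describe modulated pulses of the heterogeneous system as expected.

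Modulated, or pulsating, \emph{fronts} are much better understood; see the survey \cite{Xin00} and, for small periods, \cite{Hei01,DHZ17,DX26}. Waves in rapidly varying media are also studied in \cite{MSU07,BM14}. The limit problems in these works have one scale, whereas the inhibitor in \eqref{eq:Seps} keeps oscillations of order one. Pulses on lattices with $2$-periodic coefficients are treated in \cite{SH19}, and blocking by localized heterogeneities in \cite{CP26}. We are not aware of an existence or stability theorem for pulses of \eqref{eq:Seps} with general coefficients.

We look for exact solutions $(u,v)=(\bu,\bv)(x+ct,x/\eps)$ whose profile is periodic in the second variable and localized in the first. Our results are expressed through the memory kernel and its mass,
\[
k(s):=(\alpha,e^{-s\cL}\beta)_{\rmL^2(\rs)},\qquad \kappa:=\int_0^\infty k(s)\dd s=(\alpha,\cL^{-1}\beta)_{\rmL^2(\rs)}.
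\]
\begin{enumerate}
\item For the cubic $f$, an exponentially stable pulse exists for \emph{all} $(\eps,\delta)\in[0,\sigma_0]\times(0,\sigma_0]$, with some $\sigma_0>0$, under a condition that involves only $a$ and $k$ (Theorems \ref{thm:exist} and \ref{thm:stable}). The operator $\cL$ may have continuous spectrum, and infinitely many modes may be active.
\item If $k\not\equiv0$ is completely monotone, and more generally if its resolvent kernel is positive, this condition holds when
\[
\kappa>\kappa_*:=\tfrac19(1-2a)(2-a).
\]
When $\kappa<\kappa_*$, there is no fast pulse for small $\eps$ and $\delta$ (Theorem \ref{thm:threshold}). For instance, if $d\equiv0$ and $\alpha\beta\ge0$, the only requirement for a stable pulse is $\int_0^1\alpha\beta/b\dd y>\kappa_*$.
\item For arbitrary $f$ and $\delta$, every exponentially stable pulse of \eqref{eq:S0} with $c>0$ gives an exponentially stable pulse of \eqref{eq:Seps}. Profile and speed change by $O(\eps)$, and by $O(\eps^2)$ if $d\equiv0$ (Theorem \ref{thm:persist}).
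\end{enumerate}
Examples show that the first result fails for large periods and that, for $d>0$, positivity of all coefficients does not suffice for stability. We do not decide the case $\kappa=\kappa_*$. We also do not treat standing pulses or indefinite $\cL$, which the existence theorem of \cite{GR18} allows.

Our approach combines two estimates. In the co-moving frame, the Green operator of the activator converges in operator norm as $\eps\to0$. In a norm with a fixed exponential weight, the memory term is of order $\delta$. Perturbing from $\eps=0$ on the cylinder $\rr\times\rs$ is the strategy of \cite{Hei01,DHZ17}. A layer ansatz with exponential weights was used for nonlocal pulses in \cite{FS15}. That stability is decided by a second small eigenvalue is known from \cite{Jon84,Yan85}, and exponential weights are used to compute it in \cite{CdRS16}.

\emph{The paper is organized as follows.} Section \ref{sec:form} contains a common formulation of both systems and a stability criterion. Section \ref{sec:slow} treats slow recovery and Section \ref{sec:persist} persistence. Examples follow in Section \ref{sec:examples}, and two auxiliary lemmas are proved in Appendix \ref{app}.

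\section{Two-scale formulation}\label{sec:form}

We let $0\le\eps\le1$ and $0<\delta\le1$, where $\eps=0$ refers to \eqref{eq:S0}. Solutions are mild solutions with bounded data. The symbol $\|\cdot\|$ denotes the supremum norm and the induced operator norm. The following is assumed throughout.

\begin{assump}\label{as:coeff}
\begin{enumerate}
\item The coefficients $\alpha,\beta,b,d\in\rmL^\infty(\rs)$ are real, and either {\rm(a)} $d\ge d_*>0$ or {\rm(b)} $d\equiv0$.
\item The self-adjoint operator $\cL$ in $\rmL^2(\rs)$ satisfies $\spec(\cL)\subset(0,\infty)$.
\item $f\in\rmC^2(\rr)$ and $f(0)=0$.
\end{enumerate}
\end{assump}

By the spectral theorem, $k(s)=\int e^{-\lambda s}\,\mathfrak m(\mathrm d\lambda)$ with a finite signed measure $\mathfrak m$ on $\spec(\cL)$. Hence $k\in\mathrm W^{1,1}(0,\infty)$. Its Laplace transform is $\hat k(\nu)=(\alpha,(\nu+\cL)^{-1}\beta)_{\rmL^2(\rs)}$. In convolutions, kernels are extended by zero to negative arguments.

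\subsection{The co-moving system}

Let $E_s(y,\mathrm dy')$ be the kernel of $e^{-s\cL}$ on the whole line. In case (b) it is a point mass $e^{-sb(y)}$ at $y$. In case (a), conjugate by the positive periodic ground state $\varphi_0$ and take $\int\varphi_0^2\dd y$ as a new variable. This turns $\cL-\min\spec(\cL)$ into a uniformly elliptic operator in divergence form. The Gaussian bounds for such operators \cite{Aro67}, \cite[Ch.~3]{Dav89} give, for some $\lambda_0>0$,
\begin{equation}\label{eq:gauss}
E_s(y,y')+s|\partial_sE_s(y,y')|\le Cs^{-1/2}e^{-2\lambda_0s-|y-y'|^2/(Cs)}.
\end{equation}
In both cases, therefore, for small $\lambda_0,\eta>0$,
\begin{equation}\label{eq:kernel}
\int\big(e^{\eta|y'-y|}+s^{-1/2}|y'-y|\big)\big(E_s+s|\partial_sE_s|\big)(y,\mathrm dy')\le Ce^{-\lambda_0s}.
\end{equation}
The number $\eta$ is independent of $\eps$ and $\delta$ and will be decreased finitely many times.

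Let $X:=\rmL^\infty(\rr\times\rs)$, with variables $(z,y)$, and let $X_0$ be the subspace of functions that vanish uniformly as $|z|\to\infty$. We write $\bar g:=\int_0^1g\dd y$ and $\|g\|_{(j)}:=\sum_{i\le j}\|\partial_z^ig\|$. A \emph{weight} is a positive, locally Lipschitz function $\rho$ on $\rr$ with $|\rho'|\le\eta\rho$. It defines the norm $\|g\|_\rho:=\|g/\rho\|$ and the space $X_\rho$.

For $c>0$ and $\Re\lambda\ge0$, put $\Gamma(t,x):=(4\pi t)^{-1/2}e^{-t-x^2/(4t)}$ and
\begin{align*}
(\cG_\lambda g)(z,y)&:=\int_0^\infty\!\!\int_\rr e^{-\lambda t}\,\Gamma(t,x)\,g(z-x-ct,y-\tfrac x\eps)\dd x\dd t,\\
(\cE(s)g)(z,y)&:=\int g(z+\eps(y'-y),y')\,E_s(y,\mathrm dy'),\\
(\cR_\lambda g)(z,y)&:=\int_0^\infty e^{-\lambda t}\,(\cE(\delta t)g)(z-ct,y)\dd t.
\end{align*}
For $\eps=0$, the last factor in $\cG_\lambda$ is replaced by $\bar g(z-x-ct)$. We omit the index $\lambda=0$ and mark $\eps=0$ by a superscript. Thus $P=\cG^0_\lambda g=\overline{\cG_\lambda g}$ solves $(\lambda+1+c\partial_z-\partial_z^2)P=\bar g$.

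For a profile $\Phi=(\bu,\bv)$, let $\Phi[s]$ be the state $x\mapsto\Phi(x+s,x/\eps)$ if $\eps>0$, and $(x,y)\mapsto\Phi(x+s,y)$ if $\eps=0$. The operators $\cG$ and $\cR$ are Duhamel integrals from $t=-\infty$. Hence $t\mapsto\Phi[ct]$ is a bounded entire solution if and only if $\Phi\in X^2$ solves
\begin{equation}\label{eq:co}\tag{Co-S$_\eps$}
\bu=\cG[\bu+f(\bu)-\alpha\bv],\qquad \bv=\delta\cR[\beta\bu].
\end{equation}

\begin{lemma}\label{lem:op}
Let $c$ range over a compact subset of $(0,\infty)$ and let $\eta$ be small. The bounds and limits below are uniform in $c,\eps,\delta$, and the weight $\rho$.
\begin{enumerate}
\item[(i)] $\|\cG_\lambda\|_\rho\le C$, and $\|\cG_\lambda-\cG_\lambda^0\|_\rho\to0$ as $\eps\to0$, uniformly for bounded $\lambda$. Moreover, $\|\cG_\lambda\|\to0$ as $|\lambda|\to\infty$ in
\[
\Sigma:=\{\Re\lambda\ge0,\ \eps|\Im\lambda|\le\pi c\}.
\]
\item[(ii)] $\|(\cG-\cG^0)g\|\le C\eps^j\|g\|_{(j)}$ for $j=1,2$.
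\item[(iii)] $\delta\|\cR_\lambda\|+\|\cR_\lambda\|_{e^{\eta z}}\le C$ and $\|\cR_\lambda-\cR_\lambda^0\|\le C\eps(1+|\lambda|/\delta)$. In case {\rm(b)}, $\cR_\lambda=\cR_\lambda^0$.
\item[(iv)] For every solution of \eqref{eq:co}, the map $s\mapsto\Phi(\cdot+s,\cdot)\in X^2$ is of class $\rmC^2$, and $\|\Phi\|_{(2)}$ is bounded in terms of $\|\bu\|$.
\end{enumerate}
For fixed $\eps$ and $\delta$, the operators $\cG_\lambda$ and $\cR_\lambda$ preserve $X_0$ and are norm continuous in $(c,\lambda)$.
\end{lemma}

\begin{defin}
A pulse is a solution $0\ne\Phi\in X_0^2$ of \eqref{eq:co} with $c>0$. It is exponentially stable if there are $K,\gamma>0$ with the following property. Every solution $Y$ for which $\sigma:=\|Y(0)-\Phi[s_0]\|\le1/K$ for some $s_0$ is global, and there is $s_1$ with $|s_1-s_0|\le K\sigma$ such that
\begin{equation}\label{eq:expstab}
\|Y(t)-\Phi[s_1+ct]\|\le K\sigma e^{-\gamma t}\qquad\text{for } t\ge0.
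\end{equation}
\end{defin}

\subsection{A criterion for stability}

We need one condition on the rest state and one on the eigenvalues. Set $\Delta(\nu):=\delta\nu-f'(0)+\hat k(\nu)$. The first condition is
\begin{equation}\label{eq:R}\tag{R}
\varsigma:=\inf_{\Re\nu\ge0}\Re\sqrt{\Delta(\nu)}>0,
\end{equation}
with the principal root. Since $\Re\sqrt{\Delta(\nu)}\to\infty$ as $|\nu|\to\infty$, it says that $\Delta$ omits $(-\infty,0]$ on the closed right half-plane. For a pulse $\Phi$, consider next the problem
\begin{equation}\label{eq:eig}
p=\cG_\lambda[(1+f'(\bu))p-\alpha q+m\bu_z],\qquad q=\cR_\lambda[\delta\beta p+m\bv_z],\qquad m\in\mathbb C.
\end{equation}
It is solved by $(p,q)=\sigma\Phi_z$ exactly when $m=\sigma\lambda$. The second condition is
\begin{equation}\label{eq:E}\tag{E}
\text{for all $\lambda\in\Sigma$ and $m\in\mathbb C$, every solution $(p,q)\in X^2$ of \eqref{eq:eig} lies in $\mathbb C\Phi_z$.}
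\end{equation}
If \eqref{eq:E} fails at $\lambda\ne0$, then $(p,q)-(m/\lambda)\Phi_z$ is a nonzero solution with $m=0$, so that $1\le C\|\cG_\lambda\|$. By Lemma \ref{lem:op}(i),
\begin{equation}\label{eq:Lambda}
\text{\eqref{eq:E} can fail only for $|\lambda|\le\Lambda$,}
\end{equation}
where $\Lambda$ depends on bounds for $\|\bu\|$, $c$, and $1/c$, but not on $\eps$ or $\delta$.

\begin{lemma}\label{lem:rest}
For every $\varsigma_0>0$ there are $\eta,\eps_0>0$, independent of $\delta$ and $c$, such that the following holds if $\varsigma\ge\varsigma_0$ and $\eps\le\eps_0$. The constants $C,\gamma>0$ may depend on all parameters and, in {\rm(iii)}, on the solution.
\begin{enumerate}
\item[(i)] The semigroup $S(t)$ of the linearization at zero satisfies $\|S(t)\|_\rho\le Ce^{-\gamma t}$, uniformly over all weights $\rho(x)$.
\item[(ii)] For $\Re\lambda\ge0$, the map $(p,q)\mapsto\big(p-\cG_\lambda[(1+f'(0))p-\alpha q],\,q-\delta\cR_\lambda[\beta p]\big)$ is invertible on $X^2$ and on $X_0^2$.
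\item[(iii)] Every pulse $\Phi$, its derivative $\Phi_z$, and every bounded solution of \eqref{eq:eig} are bounded by $C\min\{e^{\eta z},e^{-\gamma z}\}$.
\end{enumerate}
\end{lemma}

For $\chi\in X_0$, the map $p\mapsto\cG^0_\lambda[\chi p]$ is compact by the Arzel\`a--Ascoli theorem. Together with (ii), this shows that for $\eps=0$ the linearization at a profile in $X_0$ is Fredholm of index zero.

\begin{theorem}\label{thm:crit}
(i) If a pulse satisfies \eqref{eq:E} and the estimate in Lemma \ref{lem:rest}(i) holds, then the pulse is exponentially stable.

(ii) An exponentially stable pulse of \eqref{eq:S0} satisfies \eqref{eq:R} and \eqref{eq:E}. It is enough that \eqref{eq:expstab} holds with the inhibitor measured in $\rmL^\infty(\rr;\rmL^2(\rs))$.
\end{theorem}

\begin{proof}
\emph{Step 1: the period map.} Let $t_0=\eps/c$ if $\eps>0$ and $t_0=1$ if $\eps=0$. Let $\cP$ be the time-$t_0$ map followed by the substitution $x\mapsto x-ct_0$. It is $\rmC^1$ near $\Phi[0]$ and fixes every $\Phi[s]$. After evolving for at most one period and translating, we may assume $s_0=0$.

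Let $\cM:=D\cP(\Phi[0])$. The corresponding map $\cM_0$ at the rest state satisfies $\|\cM_0^n\|=\|S(nt_0)\|$, so its spectral radius is less than one. Up to the translation, $\cM-\cM_0$ is
\[
Y(0)\mapsto\int_0^{t_0}S(t_0-t)\big((f'(\bu[ct])-f'(0))Y_1(t),\,0\big)\dd t,
\]
where $Y=(Y_1,Y_2)$ solves the linearized system. The multiplier vanishes at spatial infinity. The function $Y_1$ is H\"older continuous in $(t,x)$ for $t\ge t_1>0$, and the integral over $[0,t_1]$ has norm $O(t_1)$. Hence $\cM-\cM_0$ is compact. Outside a disc of radius less than one, the spectrum of $\cM$ therefore consists of finitely many eigenvalues of finite multiplicity.

\emph{Step 2: Floquet multipliers.} Write an eigenvalue of modulus at least one as $e^{\lambda t_0}$ with $\Re\lambda\ge0$ and $|\Im\lambda|\le\pi/t_0$. The associated solution extends to all times by $Y(t+t_0,x-ct_0)=e^{\lambda t_0}Y(t,x)$.

If $\eps>0$, then $e^{-\lambda t}Y(t,x)=(p,q)(x+ct,x/\eps)$, where $(p,q)\in X^2$ solves \eqref{eq:eig} with $m=0$. If $\eps=0$, then $e^{-\lambda t}Y(t,z-ct,y)$ is $1$-periodic in $t$, and its $n$-th Fourier coefficient solves \eqref{eq:eig} with $m=0$ and $\lambda+2\pi in$ in place of $\lambda$. In both cases \eqref{eq:E} gives $\lambda=0$ and $Y(0)\in\mathbb C\Phi_z[0]$.

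If $\cM Y(0)=Y(0)+t_0\Phi_z[0]$, the same argument applied to $Y(t)-t\Phi_z[ct]$ gives a solution of \eqref{eq:eig} with $\lambda=0$ and $m=-1$. This contradicts \eqref{eq:E}. So $1$ is algebraically simple.

\emph{Step 3: asymptotic phase.} Let $Z$ be the complementary spectral subspace, with an equivalent norm in which $\|\cM|_Z\|<1$. In the local chart $(s,\xi)\mapsto\Phi[s]+\xi$, $\xi\in Z$, the map $\cP$ reads
\[
(s,\xi)\mapsto\big(s+o(1)\|\xi\|,\ \cM\xi+o(1)\|\xi\|\big)\qquad\text{as }(s,\xi)\to0.
\]
Under iteration, $\xi$ decays geometrically and $s$ converges geometrically to some $s_1=O(\sigma)$. Lipschitz dependence on the data over one period proves (i).

\emph{Step 4: the converse.} Apply \eqref{eq:expstab} to the data $\Phi[0]+\sigma Y(0)$, divide by $\sigma$, and let $\sigma\to0$. For every linearized solution $Y$ with bounded real or complex data we obtain a number $s$ such that $Y(t)-s\Phi_z[ct]\to0$ as $t\to\infty$.

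A solution of \eqref{eq:eig} gives the linearized solution $e^{\lambda t}((p,q)-\frac m\lambda\Phi_z)[ct]$ if $\lambda\ne0$, and $((p,q)-mt\Phi_z)[ct]$ if $\lambda=0$. This proves \eqref{eq:E}.

Suppose that $\Delta(\nu)=-\xi^2$ with $\xi\in\rr$ and $\Re\nu\ge0$. Then $Y(0)=e^{i\xi x}(1,(\nu+\cL)^{-1}\beta)$ satisfies $S(t)Y(0)=e^{\delta\nu t}Y(0)$. For fixed $t$, the difference between this function and $Y(t)-s\Phi_z[ct]$ vanishes as $|x|\to\infty$. Hence $e^{\delta\nu t}\to0$ as $t\to\infty$, a contradiction.
\end{proof}

\section{Pulses for slow recovery}\label{sec:slow}

In this section $f(u)=u(1-u)(u-a)$ with $0<a<1/2$. Let $w_-<0<w_+$ be the critical values of $f$. The branches of $f^{-1}$ on which $f'<0$ are $h_-$, defined on $(w_-,\infty)$, and $h_+$, defined on $(-\infty,w_+)$. The middle branch is $h_0$. Put
\[
Q(z):=\frac1{1+e^{-z/\sqrt2}},\qquad c_*:=\frac{1-2a}{\sqrt2},\qquad u_*:=\frac{2(1+a)}3,\qquad w_*:=f(u_*)=\kappa_*u_*.
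\]
The front $Q$ solves $c_*Q'=Q''+f(Q)$. For $w\in(w_-,w_+)$, the back $B_w(z):=h_+-(h_+-h_-)\,Q((h_+-h_-)z)$, where $h_\pm=h_\pm(w)$, solves
\[
c_{\mathrm b}(w)B_w'=B_w''+f(B_w)-w,\qquad c_{\mathrm b}(w):=\frac{3h_0(w)-1-a}{\sqrt2}.
\]
Note that $c_{\mathrm b}'>0$. The symmetry $f(u_*-u)=w_*-f(u)$ gives
\[
B_{w_*}=u_*-Q,\qquad c_{\mathrm b}(w_*)=c_*,\qquad f'(B_{w_*})=f'(Q).
\]

\subsection{Existence of pulses}

Away from the front and the back, the slow time $\tau=\delta z/c$ turns \eqref{eq:co} formally into the Volterra equation $f(\phi)=k*\phi$.

\begin{assump}\label{as:sing}
\begin{enumerate}
\item $\hat k(\nu)\notin(-\infty,-a]$ for $\Re\nu\ge0$.
\item There are $T_*>0$ and a bounded function $\phi$, with $\phi=0$ on $(-\infty,0)$ and $\phi(+\infty)=0$, such that $\omega:=k*\phi$ satisfies
\[
\phi=h_+(\omega)\text{ on }[0,T_*),\quad \phi=h_-(\omega)\text{ on }[T_*,\infty),\quad \omega(T_*)=w_*,\quad \omega'(T_*-)>0.
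\]
\end{enumerate}
\end{assump}

Theorem \ref{thm:threshold} gives explicit conditions for this. By compactness, $f'(\phi)\le-a_0$ for some $a_0>0$. Also,
\begin{equation}\label{eq:omega}
\omega'=k(0)\phi+k'*\phi.
\end{equation}
The first part of the assumption implies $\varsigma\ge\varsigma_0>0$ for all small $\delta$. Indeed, $\Re\Delta(\nu)\ge a/2$ for large $|\nu|$, and for bounded $\nu$ the term $\delta\nu$ is small. Thus Lemma \ref{lem:rest} applies for all small $\eps$ and $\delta$.

The \emph{resolvent kernel} $r$ is the continuous solution of
\begin{equation}\label{eq:res}
ar+k*r=k\qquad\text{on }[0,\infty).
\end{equation}
Since $a+\hat k$ has no zero in the closed right half-plane, $r$ is integrable by the Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS90}. Then $I-r*$ is the causal inverse of $I+a^{-1}k*$ on bounded functions.

\begin{lemma}\label{lem:slow}
For $T$ near $T_*$ there is a function $\phi_T$, vanishing on $(-\infty,0)$, such that $\omega_T:=k*\phi_T$ satisfies $\phi_T=h_+(\omega_T)$ on $[0,T)$ and $\phi_T=h_-(\omega_T)$ on $[T,\infty)$. The map $T\mapsto\omega_T\in\rmC_0([0,\infty))$ is continuous and $\omega_{T_*}=\omega$. Moreover, $w_T:=\omega_T(T)$ is a $\rmC^1$ function of $T$ with positive derivative.
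\end{lemma}

\begin{proof}
Apply the implicit function theorem to $\omega-k*(h_+(\omega)1_{[0,T)}+h_-(\omega)1_{[T,\infty)})$. This map and its $\omega$-derivative are continuous in $(\omega,T)$ because $k$ is bounded. At the given solution the derivative is $\Omega\mapsto\Omega-k*(\Omega/f'(\phi))$. It is a compact perturbation of $I+a^{-1}k*$ and is injective by Gr\"onwall's lemma, so it is invertible. On $[0,T]$, the function $\omega_T$ is the solution on the upper branch, which does not depend on $T$. The last claim follows from \eqref{eq:omega}.
\end{proof}

For $(c,T)$ near $(c_*,T_*)$, put $\ell:=cT/\delta$ and $B:=B_{w_T}$. With the Heaviside function $H$, define
\begin{gather*}
J_1:=Q-H,\qquad J_2:=B-h_+(w_T)(1-H)-h_-(w_T)H,\\
\uap(z):=\phi_T(\delta z/c)+J_1(z)+J_2(z-\ell),\qquad
\bv^{\mathrm{ap}}(z,\cdot):=\int_0^\infty\phi_T(\delta z/c-s)\,e^{-s\cL}\beta\dd s.
\end{gather*}
The jumps in $\uap$ cancel. Hence $\uap$ is Lipschitz, belongs to $X_0$, and depends continuously on $(c,T)$. Our main existence result is the following.

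\begin{theorem}\label{thm:exist}
Let Assumption \ref{as:sing} hold. There are $\sigma_0,C>0$ such that for all $\eps\in[0,\sigma_0]$ and $\delta\in(0,\sigma_0]$ there is a pulse $(\bu,\bv)$ whose speed $c$ and profile satisfy, for some $T$,
\begin{equation}\label{eq:close}
|c-c_*|+|T-T_*|+\|\bu-\uap\|+\|\bv-\bv^{\mathrm{ap}}\|\le C(\eps+\delta).
\end{equation}
The profile decays exponentially as $|z|\to\infty$.
\end{theorem}

We first study the activator equation alone. A sequence of data $(\eps,\delta,c,T,\bu,\lambda)$, whose index $n$ we suppress, is called \emph{admissible} if
\[
\eps,\delta\to0,\qquad (c,T)\to(c_*,T_*),\qquad \|\bu-\uap\|\to0,\qquad \Re\lambda\ge0,\quad\lambda\to\lambda_\infty.
\]
For any points $z_n$, a subsequence of $\bu(z_n+\cdot,\cdot)$ then converges locally uniformly to a function $u_\infty$. This is a translate of $Q$ if $z_n$ is bounded, and a translate of $u_*-Q$ if $z_n-\ell$ is bounded. If $|z_n|$ and $|z_n-\ell|$ tend to infinity, it is a constant with $f'(u_\infty)\le-a_0$. We set
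\[
\langle p\rangle_\zeta:=\int_\rr\bar p(z)Q'(z-\zeta)\dd z.
\]

\begin{lemma}\label{lem:fast}
Let $\eta$ be small. Consider an admissible sequence, any sequence of weights $\rho$, and $p,g\in X_\rho$ with $p=\cG_\lambda[(1+f'(\bu))p+g]$.
\begin{enumerate}
\item[(i)] Let $\|p\|_\rho+\|g\|_\rho$ be bounded. Along a subsequence, $p(z_n+\cdot,\cdot)/\rho(z_n)$ converges locally uniformly to a solution $P(z)=O(e^{\eta|z|})$ of
\[
\lambda_\infty P+c_*P'-P''-f'(u_\infty)P=G,
\]
where $G$ is the local weak-$*$ limit of $\bar g(z_n+\cdot)/\rho(z_n)$.
\item[(ii)] If $u_\infty$ is constant, this is the only solution with such growth. If $z_n=0$ or $z_n=\ell$, then
\begin{align}
\lambda_\infty=0\quad&\Longrightarrow\quad\int_\rr e^{-c_*z}Q'G\dd z=0,\label{eq:solv}\\
G=\mu Q'\quad&\Longrightarrow\quad P=\sigma Q'\text{ and }\mu=\sigma\lambda_\infty\text{ for some }\sigma\in\mathbb C.\label{eq:class}
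\end{align}
\item[(iii)] For large $n$,
\[
\|p\|_\rho\le C\Big(\|g\|_\rho+\frac{|\langle p\rangle_0|}{\rho(0)}+\frac{|\langle p\rangle_\ell|}{\rho(\ell)}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:op}(i), $\|p-\bar p\|_\rho\to0$. The function $\bar p$ solves an ODE, which bounds $\bar p'$ and $\bar p''$ in $X_\rho$. The Arzel\`a--Ascoli theorem gives the claim.

(ii) If $f'(u_\infty)\le-a_0$ is constant, the characteristic roots satisfy $\Re\nu_-<-2\eta$ and $\Re\nu_+>c_*+2\eta$ for small $\eta$. This gives uniqueness. At the layers $f'(u_\infty)=f'(Q)$. The function $e^{-c_*z}Q'=O(e^{-2\eta|z|})$ solves the adjoint equation, which proves \eqref{eq:solv}.

In \eqref{eq:class} we may assume $\mu=0$: use \eqref{eq:solv} if $\lambda_\infty=0$, and subtract $\mu Q'/\lambda_\infty$ otherwise. Then $P=O(e^{c_*z})$ as $z\to-\infty$, so $e^{-c_*z/2}P\in\rmL^2(\rr)$. Unless it vanishes, this is an eigenfunction of the self-adjoint operator $\partial_z^2-c_*^2/4+f'(Q)$ with eigenvalue $\lambda_\infty$. That operator has the positive eigenfunction $e^{-c_*z/2}Q'$ with eigenvalue $0$. So $0$ is simple and is the top of the spectrum, and \eqref{eq:class} follows.

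(iii) Otherwise, along a subsequence, we can normalize $\|p\|_\rho=1$ while the right-hand side tends to zero. Choose $z_n$ near which $|p|/\rho\ge1/2$. If $z_n$ stays at bounded distance from $0$ or $\ell$, replace it by that point. Then (i) gives $P\ne0$ with $G=0$, and at the layers $\int PQ'\dd z=0$. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $\cK:=\delta\alpha\cR\beta$ and $k_\delta(z):=\frac\delta ck(\frac{\delta z}c)$. Then $\overline{\cK^0p}=k_\delta*p$ if $p$ is independent of $y$. For fixed $(c,T)$, consider on $X_0\times\rr^2$ the map
\[
\cF(\bu,\mu):=\Big(\bu-\cG\big[\bu+f(\bu)-\cK\bu+\mu_1Q'+\mu_2B'(\cdot-\ell)\big],\ \langle\bu-\uap\rangle_0,\ \langle\bu-\uap\rangle_\ell\Big).
\]
A zero with $\mu=0$ and $\bu$ close to $\uap$ is a pulse.

\emph{Step 1: the residual.} Let $\mu^{\mathrm{ap}}:=(c-c_*,\,c-c_{\mathrm b}(w_T))$. We claim that
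\begin{equation}\label{eq:resid}
\|\cF(\uap,\mu^{\mathrm{ap}})\|\le C(\eps+\delta).
\end{equation}
By Lemma \ref{lem:op}(ii) and (iii), it suffices to consider $\eps=0$. The function $\Xi:=\uap-Q-B(\cdot-\ell)$ has Lipschitz constant $O(\delta)$, so $\cG^0\Xi=\Xi+O(\delta)$. By the equations for $Q$ and $B$, the first component of $\cF$ equals
\[
\cG^0\big[f(Q)+f(B(\cdot-\ell))-w_T-f(\uap)+k_\delta*\uap\big]+O(\delta).
\]
Write $\tilde\phi=\phi_T(\delta z/c)$. Since $J_1$ and $J_2$ are integrable, $k_\delta*\uap=f(\tilde\phi)+O(\delta)$. For $z\le\ell/2$, the terms $J_2(z-\ell)$ and $f(B(z-\ell))-w_T$ are exponentially small in $1/\delta$. Up to $O(\delta)$, the bracket is then
\[
f(H+J_1)-f(H)-f(\tilde\phi+J_1)+f(\tilde\phi)=O(|J_1|\,|\tilde\phi-H|)=O(\delta|z|e^{-|z|/\sqrt2}).
\]
For $z\ge\ell/2$ the same argument applies with $J_2$. This proves \eqref{eq:resid}.

\emph{Step 2: the linearization.} We show that $D\cF(\uap,\mu^{\mathrm{ap}})$ has a uniformly bounded inverse if $\eps$, $\delta$, $|c-c_*|$, and $|T-T_*|$ are small. By Lemma \ref{lem:op}(i) and (iii) we may again take $\eps=0$. The operator is Fredholm of index zero, so a uniform a priori estimate suffices.

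If there is none, we find an admissible sequence with $\lambda=0$, and $(p,\mu)$ of norm one whose image tends to zero. Subtracting the first component of the image from $p$, we may assume that $p$ is independent of $y$ and
\[
p=\cG^0\big[(1+f'(\uap))p-k_\delta*p+\mu_1Q'+\mu_2B'(\cdot-\ell)+o(1)\big],\qquad\langle p\rangle_0,\ \langle p\rangle_\ell\to0.
\]

We claim that $\|k_\delta*p\|\to0$. Otherwise choose $z_n$ at which $|k_\delta*p|$ stays away from zero. Since $k\in\mathrm W^{1,1}$, the functions $\tau\mapsto(k_\delta*p)(z_n+c\tau/\delta)$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a bounded $\Omega$ with $\Omega(0)\ne0$, and $\delta z_n/c\to\tau_\infty\in[-\infty,\infty]$. Put $\vartheta(\tau):=f'(\phi(\tau_\infty+\tau))$, where $\phi(\pm\infty)=0$. If $\tau_\infty+\tau\notin\{0,T_*\}$, Lemma \ref{lem:fast}(i) and (ii) give
\[
p(z_n+c\tau/\delta)\to\Omega(\tau)/\vartheta(\tau).
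\]
By dominated convergence, $\Omega=k*(\Omega/\vartheta)$. On a left half-line we have $\vartheta=-a$, and applying $I-r*$ shows that $\Omega=0$ there. Gr\"onwall's lemma gives $\Omega\equiv0$, a contradiction.

Now \eqref{eq:solv} at $0$ and at $\ell$ yields $\mu\to0$, and Lemma \ref{lem:fast}(iii) with $\rho=1$ yields $\|p\|\to0$. This contradicts the normalization.

\emph{Step 3: choice of speed and length.} Fix a small square around $(c_*,T_*)$ in which Step 2 applies. The second derivative of $\cF$ is uniformly bounded near $\uap$. For small $\eps+\delta$, the contraction principle therefore gives a zero $(\bu,\mu)$ that depends continuously on $(c,T)$ and satisfies $\|\bu-\uap\|+|\mu-\mu^{\mathrm{ap}}|\le C(\eps+\delta)$. Thus
\[
\mu_1=c-c_*+O(\eps+\delta),\qquad \mu_1-\mu_2=c_{\mathrm b}(w_T)-c_*+O(\eps+\delta).
\]
The function $T\mapsto c_{\mathrm b}(w_T)-c_*$ vanishes at $T_*$ with positive derivative. By the Poincar\'e--Miranda theorem, $\mu=0$ at some point of the square, and there $|c-c_*|+|T-T_*|\le C(\eps+\delta)$. The bound for $\bv=\delta\cR[\beta\bu]$ follows from Lemma \ref{lem:op}(iii) and the integrability of $J_1,J_2$. Exponential decay is Lemma \ref{lem:rest}(iii).
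\end{proof}

\subsection{Stability of pulses}

\begin{theorem}\label{thm:stable}
Let Assumption \ref{as:sing} hold. If $\sigma_0$ is small enough, then the pulses of Theorem \ref{thm:exist} are exponentially stable for all $\eps\in[0,\sigma_0]$ and $\delta\in(0,\sigma_0]$.
\end{theorem}

The constants in \eqref{eq:expstab} depend on $\eps$ and $\delta$. The proof requires the slope of the inhibitor at the back. Along any sequence of these pulses with $\eps,\delta\to0$, estimate \eqref{eq:close}, Lemma \ref{lem:op}(iv), and interpolation give $\bu_z\to Q'$ and $\bu_z(\ell+\cdot,\cdot)\to-Q'$ locally uniformly.

\begin{lemma}\label{lem:slope}
Along such a sequence, $\|\bu_z\|_{e^{\eta z}}\le C$ and $\|\bv_z\|_{e^{\eta z}}+\|\bv_z\|\le C\delta$. Moreover, for every $z$,
\begin{equation}\label{eq:slope}
\delta^{-1}\,\overline{\alpha\bv_z}(\ell+z)\to c_*^{-1}\big(\omega'(T_*-)-k(0)Q(z)\big).
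\end{equation}
\end{lemma}

\begin{proof}
We have $\bu_z=\cG[(1+f'(\bu))\bu_z-\alpha\bv_z]$ and $\bv_z=\delta\cR[\beta\bu_z]$. The norms with weight $e^{\eta z}$ are finite by Lemma \ref{lem:rest}(iii). Lemmas \ref{lem:op}(iii) and \ref{lem:fast}(iii) give
\[
\|\bv_z\|_{e^{\eta z}}\le C\delta\|\bu_z\|_{e^{\eta z}}\le C\delta\big(\|\bv_z\|_{e^{\eta z}}+1\big),
\]
which proves the weighted bounds.

Let $M:=\delta+\|\bv_z\|$ and $\rho:=M+e^{-\eta|z|}+e^{-\eta|z-\ell|}$. Lemma \ref{lem:fast}(iii) gives $|\bu_z|\le C\rho$. For $0<\tau<\min\{1,T_*\}$, we integrate by parts on $t>\tau/\delta$ and obtain
\begin{equation}\label{eq:split}
\begin{aligned}
\delta^{-1}\bv_z(z)&=\int_0^{\tau/\delta}\cE(\delta t)[\beta\bu_z](z-ct)\dd t\\
&\quad+\frac1c\Big(\cE(\tau)[\beta\bu](z-\tfrac{c\tau}\delta)+\int_\tau^\infty\cE'(s)[\beta\bu](z-\tfrac{cs}\delta)\dd s\Big).
\end{aligned}
\end{equation}
By \eqref{eq:kernel}, the first line is bounded by $C(\tau M/\delta+1)$ and the second by $C/\tau$. Hence $M\le C(\tau M+\delta/\tau)$. A small fixed $\tau$ gives $M\le C\delta$.

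Now evaluate \eqref{eq:split} at $\ell+z$, multiply by $\alpha$, and average in $y$. By \eqref{eq:kernel}, the shift $\eps(y'-y)$ in $\cE$ and $\cE'$ does not affect the limits. For fixed $R$, the integral over $0<t<R$ tends to $-k(0)\int_0^RQ'(z-c_*t)\dd t$. Since $|\bu_z|\le C\rho$ and $\tau<T_*$, the integral over $R<t<\tau/\delta$ is $O(\tau+e^{-\eta cR})+o(1)$. The second line tends to
\[
c_*^{-1}\Big(k(\tau)\phi(T_*-\tau)+\int_\tau^\infty k'(s)\phi(T_*-s)\dd s\Big).
\]
Letting $R\to\infty$ and $\tau\to0$ and using \eqref{eq:omega}, we obtain \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Theorem \ref{thm:crit}, it suffices to prove \eqref{eq:E}. Suppose that it fails along a sequence with $\eps,\delta\to0$. By \eqref{eq:Lambda}, we may assume that the sequence is admissible. Subtracting a multiple of $\Phi_z$, which changes $m$, we obtain a solution $(p,q)\ne0$ of \eqref{eq:eig} with $\langle p\rangle_0=0$.

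\emph{Step 1: the front.} Let $\rho=e^{\eta z}$. By Lemma \ref{lem:rest}(iii), $p,q\in X_\rho$, and Lemmas \ref{lem:op}(iii) and \ref{lem:slope} give
\[
\|q\|_\rho\le C\delta(\|p\|_\rho+|m|).
\]
Normalize $\|p\|_\rho+|m|=1$ and assume $m\to m_\infty$. Apply Lemma \ref{lem:fast} at $z_n=0$ with $g=-\alpha q+m\bu_z$. Then $G=m_\infty Q'$ and $\int PQ'\dd z=0$, so \eqref{eq:class} gives $m_\infty=0$. Thus $\|g\|_\rho\to0$, and Lemma \ref{lem:fast}(iii) shows that $|\langle p\rangle_\ell|\ge e^{\eta\ell}/C$.

\emph{Step 2: the back.} Rescale $(p,q,m)$ so that $\langle p\rangle_\ell=\langle\bu_z\rangle_\ell$. Then
\begin{equation}\label{eq:back}
|p|+\delta^{-1}|q|\le Ce^{\eta(z-\ell)},\qquad m=o(e^{-\eta\ell}).
\end{equation}
At $z_n=\ell$ we have $G=0$ and $\int PQ'\dd z=-\int(Q')^2\dd z$. By \eqref{eq:class}, $p(\ell+\cdot,\cdot)\to-Q'$ and $\lambda\to0$. Next, $\delta^{-1}q=\cR_\lambda[\beta p]+o(1)e^{\eta(z-\ell)}$. Dominated convergence therefore gives
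\begin{equation}\label{eq:qlim}
\delta^{-1}\,\overline{\alpha q}(\ell+z)\to-k(0)\int_0^\infty Q'(z-c_*t)\dd t=-c_*^{-1}k(0)Q(z).
\end{equation}

\emph{Step 3: the critical eigenvalue.} By the resolvent identity, $\tilde p:=p-\bu_z$ solves
\[
\tilde p=\cG[(1+f'(\bu))\tilde p+\tilde g],\qquad \tilde g:=-\lambda p+\alpha(\bv_z-q)+m\bu_z.
\]
We now use the weight $\rho=e^{\eta|z-\ell|}$. By \eqref{eq:back} and Lemma \ref{lem:slope}, $\|\tilde g\|_\rho\le C(|\lambda|+\delta)$. Moreover, $\langle\tilde p\rangle_\ell=0$ and $|\langle\tilde p\rangle_0|/\rho(0)\le Ce^{-\eta\ell}=o(\delta)$. Lemma \ref{lem:fast}(iii) gives $\|\tilde p\|_\rho\le C(|\lambda|+\delta)$.

Divide by $|\lambda|+\delta$ and assume that $(\lambda,\delta)/(|\lambda|+\delta)\to(\hat\lambda,\hat\delta)$. The terms with $k(0)$ in \eqref{eq:slope} and \eqref{eq:qlim} cancel, so the limiting source at $\ell$ is $G=\hat\lambda Q'+\hat\delta\,\omega'(T_*-)/c_*$. Condition \eqref{eq:solv} becomes
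\[
\hat\lambda\int_\rr e^{-c_*z}(Q')^2\dd z+\hat\delta\,\frac{\omega'(T_*-)}{c_*}\int_\rr e^{-c_*z}Q'\dd z=0.
\]
Both coefficients are positive, $\Re\hat\lambda\ge0$, and $\hat\delta\ge0$. Hence $\hat\lambda=\hat\delta=0$, which contradicts $|\hat\lambda|+\hat\delta=1$.
\end{proof}

\subsection{The sharp threshold}

We now assume only that the solution $r$ of \eqref{eq:res} is positive.

\begin{rem}\label{rem:cm}
We have $r>0$ whenever $\mathfrak m\ge0$ and $\mathfrak m\ne0$, that is, whenever $k\not\equiv0$ is completely monotone; cf.\ \cite[Ch.~5]{GLS90}. Indeed, let $A$ be multiplication by the variable in $\rmL^2(\mathfrak m)$, and let $\Pi g=(g,1)1$. Duhamel's formula gives $ar(s)=(1,e^{-s(A+\Pi/a)}1)$, which is positive because $A+\Pi/a$ is self-adjoint.

This covers $d\equiv0$ with $0\not\equiv\alpha\beta\ge0$, where $\mathfrak m$ is the image of $\alpha\beta\dd y$ under $b$. It also covers both cases {\rm(a)} and {\rm(b)} when $\beta$ is a positive multiple of $\alpha\not\equiv0$.
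\end{rem}

\begin{theorem}\label{thm:threshold}
Let $r>0$ on $[0,\infty)$.

(i) If $\kappa>\kappa_*$, then Assumption \ref{as:sing} holds. Hence exponentially stable pulses with speed $c_*+O(\eps+\delta)$ exist for all small $\eps\ge0$ and $\delta>0$.

(ii) If $\kappa<\kappa_*$, then for every $c_0>0$ there is $\sigma_0>0$ such that no pulse with $c\ge c_0$ exists for $\eps,\delta\le\sigma_0$.
\end{theorem}

For constant coefficients, $\kappa_*$ is the classical value at which the singular front and back form a heteroclinic loop; see \cite{Den91}.

In the proof we use the following phase-plane fact. Let $c>0$, and let $P$ be a bounded nonconstant solution of $cP'=P''+f(P)-w$. The energy $\frac12(P')^2+\int_0^P(f-w)$ increases strictly, so $P$ tends to zeros of $f-w$ at both ends. If $P(-\infty)=h_\pm(w)$, then $P$ is monotone, since after a turning point it would run back past $h_\pm(w)$ to infinity. The increase of energy then forces $w\in(w_-,w_+)$ and $P(+\infty)=h_\mp(w)$. Such a monotone bistable wave has a unique speed and is unique up to translation \cite{FM77}.

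\begin{proof}
\emph{Step 1: a monotone equation.} By \eqref{eq:res}, $k=a(r+r*r+\cdots)>0$ and $\int_0^\infty r=\kappa/(a+\kappa)<1$. If $\hat k(\nu)=-a-\xi^2$ with $\xi\in\rr$ and $\Re\nu\ge0$, then $\xi^2\hat r(\nu)=a+\xi^2$. This is impossible because $|\hat r|<1$. So the first part of Assumption \ref{as:sing} holds. Furthermore,
\begin{equation}\label{eq:mono}
\omega=k*\phi\quad\Longrightarrow\quad\omega=r*(\omega+a\phi).
\end{equation}
The function $j(w):=w+ah_+(w)$ is nondecreasing for $w\le w_*$, since there $f'(h_+(w))\le f'(u_*)=-a$. It satisfies $j(0)=a$ and $j(w_*)=w_*+au_*$.

\emph{Step 2: proof of (i).} Solve $\omega=k*(h_+(\omega)1_{[0,\infty)})$ as long as $\omega\le w_*$. Differentiating \eqref{eq:mono} gives $\omega'=ar+r*(j'(\omega)\omega')$, and the Neumann series shows that $\omega'\ge ar>0$. If $\omega$ never reached $w_*$, it would converge to some $w_\infty\le w_*$ with $w_\infty=\kappa h_+(w_\infty)\ge\kappa u_*>w_*$. Hence $\omega(T_*)=w_*$ for some $T_*$, and $\omega'(T_*-)>0$.

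Continue with $\phi=h_-(\omega)$. As long as the solution exists,
\[
\omega+a\phi=f(\phi)+a\phi=\phi^2(1+a-\phi)\ge0,
\]
so $\omega>0$ by \eqref{eq:mono}. Since $h_-$ is Lipschitz and nonpositive on $[0,\infty)$, the solution is global and $\omega\le r*\omega+ar*1_{[0,T_*]}$. As $\int r<1$, it follows that $\omega$ is bounded and tends to zero. This proves (i).

\emph{Step 3: a priori bounds.} For (ii), suppose that there are pulses with $c\ge c_0$ and $\eps,\delta\to0$. By Step 1, Lemma \ref{lem:rest} applies. We have $\|\alpha\bv\|\le C\|\bu\|$ by \eqref{eq:kernel}. Comparison with $\dot u=f(u)\pm C\|\bu\|$ gives $\|\bu\|^3\le C(1+\|\bu\|)$, so $\|\bu\|\le C$.

By Lemma \ref{lem:rest}(iii), $\|\Phi[ct]\|_{e^{\eta x}}$ is finite, and along multiples of the period it grows exactly like $e^{\eta ct}$. The pulse solves a linear system with uniformly bounded zero-order coefficients, so this norm grows at most like $e^{Ct}$. Hence $c$ is bounded, and we may assume that it converges.

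\emph{Step 4: the front.} Choose $\theta_0\in(0,a)$ with $|1+f(u)/u|\le1-a/2$ for $|u|\le\theta_0$. For $\rho=e^{\eta z}$ and $\eta\le c_0$ we have $\|\cG\|_\rho=(1+c\eta-\eta^2)^{-1}\le1$ and $\|\cK\|_\rho\le C\delta$. Thus \eqref{eq:co} gives
\[
\|\bu\|_\rho\le(1-\tfrac a2+C\delta)\|\bu\|_\rho+C\|1_{\{|\bu|>\theta_0\}}\|_\rho.
\]
In particular $\|\bu\|>\theta_0$. Translate so that $z=0$ is the first point with $\|\bu(z,\cdot)\|=\theta_0$. Then $\|\bu\|_\rho\le C$.

Put $w:=k_\delta*\bar\bu$. Then $|w|\le C\delta e^{\eta z}$ and $|w'|\le C\delta$. By Lemma \ref{lem:op}, uniformly in $z$,
\[
\bu=\bar\bu+o(1),\qquad c\bar\bu'=\bar\bu''+f(\bar\bu)-w+o(1).
\]
By the phase-plane fact, $c\to c_*$ and $\bar\bu$ converges locally to a translate of $Q$.

\emph{Step 5: there is no back.} The inequality $\kappa<\kappa_*$ is equivalent to $\frac\kappa{a+\kappa}j(w_*)<w_*$. Choose $\theta>0$ and $w_1$ with
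\[
\tfrac\kappa{a+\kappa}\big(j(w_*)+a\theta\big)<w_1<w_*.
\]
Decrease $\theta$ so that, for every $w\le w_*$, no other zero of $f-w$ lies within distance $\theta$ of $h_+(w)$. Fix $R$ such that the limiting front is within $\theta/2$ of $1$ on $[R,\infty)$.

Let $z_n>R$ be the first point at which $w=w_1$ or $|\bar\bu-h_+(w)|=\theta$. It exists because $\bar\bu$ and $w$ vanish at $+\infty$, and $z_n\to\infty$ by Step 4. On $(-\infty,R]$ we have $w+a\bar\bu\le a+o(1)$, and on $[R,z_n]$ we have $w+a\bar\bu\le j(w)+a\theta$. Both bounds are at most $j(w_*)+a\theta$. By \eqref{eq:mono}, written in the variable $\delta z/c$, we obtain $w(z_n)<w_1$. So the second alternative occurs.

Along a subsequence, $w(z_n)\to w_\infty\le w_1$, and $\bar\bu(z_n+\cdot)$ converges to a bounded solution of $c_*P'=P''+f(P)-w_\infty$. It satisfies $|P-h_+(w_\infty)|\le\theta$ on $(-\infty,0]$, with equality at $0$. Hence $P$ is nonconstant and $P(-\infty)=h_+(w_\infty)$. The phase-plane fact gives $c_*=c_{\mathrm b}(w_\infty)<c_{\mathrm b}(w_*)=c_*$, a contradiction.
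\end{proof}

\section{Persistence of two-scale pulses}\label{sec:persist}

We return to general $f$ and fix $\delta$. Let $i=1$ in case (a) and $i=2$ in case (b).

\begin{theorem}\label{thm:persist}
Let $\Phi^0=(\bu^0,\bv^0)$ be an exponentially stable pulse of \eqref{eq:S0} with speed $c^0>0$. For all small $\eps>0$, system \eqref{eq:Seps} has an exponentially stable pulse $\Phi^\eps$ with speed $c^\eps$ such that
\[
|c^\eps-c^0|+\|\Phi^\eps-\Phi^0\|\le C\eps^i.
\]
In particular, the solution $(u^\eps,v^\eps)(t)=\Phi^\eps[c^\eps t]$ satisfies
\[
\sup_{t\in\rr}\Big(\|u^\eps(t)-\bu^0(\cdot+c^\eps t)\|+\|v^\eps(t)-\bv^0(\cdot+c^\eps t,\tfrac\cdot\eps)\|\Big)\le C\eps^i.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:crit}(ii), $\Phi^0$ satisfies \eqref{eq:R} and \eqref{eq:E}. Let $\cB_\lambda^0$ map $(p,q,m)$ to the differences of the two sides of the equations \eqref{eq:eig} for $\Phi^0$, together with the number $\int\bar p\,\bu_z^0\dd z$. This operator is Fredholm of index zero on $X^2\times\mathbb C$ and on $X_0^2\times\mathbb C$. It is injective by \eqref{eq:E}, and hence invertible for all $\Re\lambda\ge0$.

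\emph{Step 1: existence.} For $c$ near $c^0$, consider for $(\bu,\bv,\mu)\in X_0^2\times\rr$ the system
\[
\bu=\cG[\bu+f(\bu)-\alpha\bv+\mu\bu^0_z],\qquad\bv=\cR[\delta\beta\bu+\mu\bv_z^0],\qquad\int_\rr(\bar\bu-\bu^0)\bu^0_z\dd z=0.
\]
For $\eps=0$ it is solved by $(\bu^0,\bv^0,c-c^0)$. For $\eps>0$ this triple has residual $O(\eps^i)$ by Lemma \ref{lem:op}(ii)--(iv), because $\alpha\bv^0$ is the only term in the first bracket that depends on $y$. The linearization at this triple tends to $\cB_0^0$ in norm as $(\eps,c)\to(0,c^0)$. The contraction principle gives a solution, continuous in $c$, with
\[
\|\Phi-\Phi^0\|+|\mu-(c-c^0)|\le C\eps^i.
\]
By the intermediate value theorem, $\mu=0$ for some $c^\eps=c^0+O(\eps^i)$.

\emph{Step 2: stability.} By Lemma \ref{lem:op}(iv) and interpolation, $\|\Phi^\eps_z-\Phi^0_z\|\to0$. Define $\cB^\eps_\lambda$ from \eqref{eq:eig} for $\Phi^\eps$, with the same last component. Lemma \ref{lem:op} gives $\cB_\lambda^\eps\to\cB^0_\lambda$ in norm, uniformly for $|\lambda|\le\Lambda$. So these operators are injective for small $\eps$. Any solution of \eqref{eq:eig} lies in the kernel of $\cB_\lambda^\eps$ after subtracting a suitable multiple of $\Phi^\eps_z$. Together with \eqref{eq:Lambda}, this proves \eqref{eq:E}. Lemma \ref{lem:rest} and Theorem \ref{thm:crit}(i) complete the proof.
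\end{proof}

\begin{rem}
By Theorem \ref{thm:crit}(ii), weak exponential stability in the sense of \cite{GR18} is enough. Thus Theorem \ref{thm:persist} applies to every stable pulse with positive speed obtained there, provided $f\in\rmC^2$. Step 1 uses only \eqref{eq:R} and \eqref{eq:E} at $\lambda=0$, so nondegenerate unstable pulses with a stable rest state persist as well.
\end{rem}

\section{Examples}\label{sec:examples}

In all examples $f$ is the cubic from Section \ref{sec:slow}.

\subsection{Continuous spectrum and several modes}

The third simulation in \cite{GR18} has $a=0.15$, $d\equiv0$, $\alpha\equiv1$, $\beta\equiv3$, and $b(y)=5+3\sin(2\pi y)$, with $\delta=10^{-3}$. The spectrum of $\cL$ is the interval $[2,8]$, and there is no guiding system. Since $\kappa=3/4>\kappa_*\approx0.144$, Remark \ref{rem:cm} and Theorem \ref{thm:threshold} give stable pulses of both systems for all small $\eps$ and $\delta$. We have not computed $\sigma_0$, so we make no claim for the particular value $\delta=10^{-3}$.

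Next, let $d\equiv0$ and let the coefficients be step functions. Restricted to step functions $V$, system \eqref{eq:S0} is a FitzHugh--Nagumo system with finitely many inhibitors and kernel $k(s)=\sum_n\alpha_n\beta_ne^{-\lambda_ns}$. If $\alpha_n\beta_n>0$ and $\sum_n\alpha_n\beta_n/\lambda_n>\kappa_*$, its fast pulse is exponentially stable for small $\delta$. This is the stability of the guiding system, which \cite{GR18} assumes when there is more than one inhibitor.

\subsection{Failure for large periods}

Let $\alpha$ vanish on an interval of length $l\in(0,1)$, which is compatible with the hypotheses of Theorem \ref{thm:threshold}(i). Choose $u_0\in(a,1)$ with $\int_0^{u_0}f>0$. The solution of $\underline u''+f(\underline u)=0$ with $\underline u(0)=u_0$ and $\underline u'(0)=0$ satisfies $\underline u\le u_0$ and tends to $-\infty$ at finite points $\pm R$.

Let $\eps l>2R$, and suppose that a pulse satisfies $\bu\ge u_0$ on a strip $[z_0,z_0+2R]\times\rs$. At some time, $u\ge u_0$ on an interval of length $2R$ on which $\alpha(x/\eps)=0$. By comparison, $u$ stays above a translate of $\underline u$ there for all later times. This contradicts $u(t,x)\to0$. For such $\eps$ and any $\delta$, there is therefore no pulse with a plateau as in Theorem \ref{thm:exist}.

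\subsection{Positive coefficients without stable pulses}

Let $d\equiv b\equiv1$, and let $\alpha,\beta\ge0$ be nonzero with supports at positive distance. Then $k>0$ on $(0,\infty)$, and \eqref{eq:gauss} gives $\hat k(\nu)=o(\nu^{-2})$ as $\nu\to+\infty$. If $\hat k$ omitted $(-\infty,0]$ in the open right half-plane, Harnack's inequality for $\Re\sqrt{\hat k}$ would give $\hat k(\nu)\ge\nu^{-2}/C$ for large real $\nu$. Being an open map, $\hat k$ therefore takes a negative value there.

Multiplying $\beta$ by a large constant, we obtain $\kappa>\kappa_*$ and $\hat k(\nu)<-a$ at some point with $\Re\nu>0$. By Rouch\'e's theorem, \eqref{eq:R} fails for all small $\delta$, even after small positive constants are added to $\alpha$ and $\beta$. By Theorem \ref{thm:crit}(ii), system \eqref{eq:S0} then has no exponentially stable pulse. In case (a), positivity of the coefficients thus cannot replace the condition on $k$.

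\appendix

\section{Auxiliary estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:op}]
(i) Extend $\Gamma_\lambda:=e^{-\lambda t}\Gamma$ by zero to $t<0$. Since $\rho(z-x-ct)\le e^{\eta(|x|+c|t|)}\rho(z)$, operator norms on $X_\rho$ are bounded by norms of kernels in $\rmL^1(e^{\eta(|x|+c|t|)}\dd x\dd t)$. For small $\eta$, the kernels $\Gamma_\lambda$ are bounded in this space. Let $\varpi_\lambda(h)$ be the norm of $\Gamma_\lambda(t-h/c,x+h)-\Gamma_\lambda(t,x)$. It tends to zero as $h\to0$, uniformly for bounded $\lambda$ and uniformly for real $\lambda\ge0$, since both families of kernels are relatively compact.

The substitution $(t,x)\mapsto(t-h/c,x+h)$ preserves $x+ct$ and shifts the second argument of $g$ by $h/\eps$. Averaging over $h\in[0,\eps]$ and using $\cG_\lambda\bar g=\cG_\lambda^0g$, we obtain
\[
\|\cG_\lambda-\cG^0_\lambda\|_\rho\le\sup_{|h|\le\eps}\varpi_\lambda(h).
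\]
If $\Re\lambda\to\infty$, then $\Gamma_\lambda\to0$ in $\rmL^1$. If $\lambda\in\Sigma$ and $|\Im\lambda|$ is large, choose $h\in\eps\mathbb Z$ (or $h\in\rr$ if $\eps=0$) with $\pi/2\le h|\Im\lambda|/c\le3\pi/2$. This is possible because $\eps|\Im\lambda|\le\pi c$. The substitution now leaves the factor $g$ unchanged, so
\[
\sqrt2\,\|\cG_\lambda\|\le|1-e^{-ih\Im\lambda/c}|\,\|\cG_\lambda\|\le\varpi_{\Re\lambda}(h).
\]
The right-hand side tends to zero as $|\Im\lambda|\to\infty$.

(ii) Let $D:=\partial_z+\eps^{-1}\partial_y$. Write $g-\bar g=\partial_y^j\chi=\eps^j(D-\partial_z)^j\chi$ with $\chi$ periodic and $\|\chi\|_{(j)}\le C\|g\|_{(j)}$. The operator $\cG$ commutes with $D$ and $\partial_z$. Moreover, $\|D\cG\|\le\|\Gamma_x\|_{\rmL^1}$ and $D^2\cG=(1+c\partial_z)\cG-I$. The claim follows from $(\cG-\cG^0)g=\cG(g-\bar g)$.

(iii) By \eqref{eq:kernel}, $\|\cE(s)\|_\rho\le Ce^{-\lambda_0s}$. For $\rho=e^{\eta z}$, the shift by $ct$ contributes the factor $e^{-\eta ct}$. This gives the first bound. In case (b), $\cE$ does not depend on $\eps$. In case (a), fix $y'\ne y$. The function $e(t):=e^{-\lambda t}E_{\delta t}(y,y')$, extended by zero to $t<0$, is absolutely continuous, and
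\[
(\cR_\lambda-\cR_\lambda^0)g(z,y)=\iint\big[e(t+\tfrac\eps c(y'-y))-e(t)\big]\,g(z-ct,y')\dd t\dd y'.
\]
By \eqref{eq:kernel}, the operator norm is at most
\[
\frac\eps c\sup_y\iint|y'-y|\,|e'(t)|\dd t\dd y'\le C\eps(1+|\lambda|/\delta).
\]

(iv) Write $\cG g=\int_0^\infty\cH(t)g(\cdot-ct,\cdot)\dd t$, where $\cH(t)$ is the $x$-integral against $\Gamma(t,\cdot)$. Then $\|\cH(t)\|+t\|\cH'(t)\|\le Ce^{-t/2}$. Regard regularity in $z$ as regularity of the translation orbit in $X$. The last bound shows that $\cG$ maps bounded functions to $\rmC^{1/2}$ functions. It also maps $\rmC^{1/2}$ functions to $\rmC^1$ functions, with
\[
\partial_z\cG g=c^{-1}\int_0^\infty\cH'(t)\big(g(\cdot-ct,\cdot)-g\big)\dd t.
\]
The operator $\delta\cR$ is bounded and commutes with translations in $z$. Applying these facts to \eqref{eq:co} and then to its $z$-derivative proves (iv).

Finally, invariance of $X_0$ follows from dominated convergence. After the substitution $\zeta=ct$, norm continuity in $(c,\lambda)$ follows from the norm continuity of $\cH$ and $\cE$ on $(0,\infty)$.
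\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rest}]
(i) By \eqref{eq:kernel}, the diagonal part of the linearization generates an analytic semigroup on the weighted $\rmL^\infty$ spaces, with bounds independent of $\rho$. It need not be strongly continuous at zero; see \cite[Ch.~2]{Lun95}. The coupling terms are bounded. By the contour integral representation, it therefore suffices to bound the resolvent on $\Re\lambda\ge0$ uniformly in $\rho$.

Put $\nu=\lambda/\delta$ and eliminate $v$. The resolvent equation becomes $(\Delta(\nu)-\partial_x^2+N)u=g$. Here $N=0$ if $\eps=0$, and otherwise
\[
(Nu)(x)=\alpha(\tfrac x\eps)\int_0^\infty e^{-\nu s}\int\beta(y')u(\eps y')\,E_s(\tfrac x\eps,\mathrm dy')\dd s-\hat k(\nu)u(x).
\]
The operator $J:=(\Delta(\nu)-\partial_x^2)^{-1}$ has the kernel $e^{-\sqrt\Delta|x|}/(2\sqrt\Delta)$. For $\eta\le\varsigma_0/2$, the weighted norms of $J$, $\partial_xJ$, and $N$ are bounded independently of $\eps$, $\delta$, and $\nu$.

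The function $\alpha(\nu+\cL)^{-1}\beta-\hat k(\nu)$ has mean zero, so it has a uniformly bounded periodic primitive $\Theta$. Replacing $u(\eps y')$ by $u(x)$ and using \eqref{eq:kernel}, we find
\[
\big\|Nu-\eps\big(\Theta(\tfrac\cdot\eps)u\big)_x\big\|_\rho\le C\eps\|u_x\|_\rho.
\]
Hence $\|JNJ\|_\rho\le C\eps$, and so $\|(JN)^2\|_\rho\le C\eps$. For $\eps\le\eps_0$, the operator $I+JN$ has the uniformly bounded inverse $(I-JN)(I-(JN)^2)^{-1}$. This proves (i).

(ii) Consider
\begin{equation}\label{eq:forced}
p=\cG_\lambda[(1+f'(0))p-\alpha q+g_1],\qquad q=\cR_\lambda[\delta\beta p+g_2].
\end{equation}
A bounded solution corresponds to the solution $e^{\lambda t}(p,q)[ct]$ of the forced linearization at zero, which is bounded for $t\le0$. By (i), there is exactly one such solution, namely the Duhamel integral of $S$ from $-\infty$.

Let $\gamma':=\min\{\eta,\gamma/(2c)\}$. If $-\gamma'\le\rho'/\rho\le\eta$, then $\rho(z-ct)\le e^{\gamma t/2}\rho(z)$ for $t\ge0$. So the solution operator of \eqref{eq:forced} is bounded on $X_\rho^2$, uniformly over these weights. In particular it is bounded on $X^2$, and it preserves $X_0^2$ by density of the compactly supported functions. The inhomogeneous equation for the map in (ii) takes the form \eqref{eq:forced} after its right-hand side is subtracted from the unknown. This proves (ii).

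(iii) Each of the functions in question solves \eqref{eq:forced} with $g=(\chi p,0)+\tilde g$, where $\chi\in X_0$. We have $\tilde g=0$ for $\Phi$ and $\Phi_z$, which we treat first, and $\tilde g=m\Phi_z$ for \eqref{eq:eig}. Put $\rho_*:=\min\{e^{\eta z},e^{-\gamma'z}\}$ and use the weights $\rho=\rho_*+\sigma$ with $\sigma>0$. For large $R$, the part of $\chi p$ on $|z|>R$ can be absorbed, and we obtain
\[
\|(p,q)\|_\rho\le C\big(\|1_{\{|z|\le R\}}\chi p\|_{\rho_*}+\|\tilde g\|_{\rho_*}\big)
\]
with $C$ and $R$ independent of $\sigma$. Letting $\sigma\to0$ proves (iii), with $\gamma'$ in place of $\gamma$.
\end{proof}

\footnotesize
\begin{thebibliography}{CdRS16}

\bibitem[Aro67]{Aro67} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967), 890--896.

\bibitem[BM14]{BM14} A.~Boden and K.~Matthies. Existence and homogenisation of travelling waves bifurcating from resonances of reaction-diffusion equations in periodic media. \emph{J. Dynam. Differential Equations} 26 (2014).

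\bibitem[Car77]{Car77} G.~A. Carpenter. A geometric approach to singular perturbation problems with applications to nerve impulse equations. \emph{J. Differential Equations} 23 (1977), 335--367.

\bibitem[CdRS16]{CdRS16} P.~Carter, B.~de~Rijk, and B.~Sandstede. Stability of traveling pulses with oscillatory tails in the FitzHugh--Nagumo system. \emph{J. Nonlinear Sci.} 26 (2016), 1369--1444.

\bibitem[CP26]{CP26} M.~Courdurier and E.~Paduro. Propagation failure in heterogeneous FitzHugh--Nagumo systems via coupled upper and lower solutions. arXiv:2609.14944.

\bibitem[Dav89]{Dav89} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem[Den91]{Den91} B.~Deng. The existence of infinitely many traveling front and back waves in the FitzHugh--Nagumo equations. \emph{SIAM J. Math. Anal.} 22 (1991), 1631--1650.

\bibitem[DHZ17]{DHZ17} W.~Ding, F.~Hamel, and X.-Q. Zhao. Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat. \emph{Indiana Univ. Math. J.} 66 (2017), 1189--1265.

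\bibitem[DX26]{DX26} W.~Ding and L.~Xu. Bistable pulsating waves with periodic advection: homogenization and sharp speed asymptotics. arXiv:2609.39444.

\bibitem[FS15]{FS15} G.~Faye and A.~Scheel. Existence of pulses in excitable media with nonlocal coupling. \emph{Adv. Math.} 270 (2015), 400--456.

\bibitem[FM77]{FM77} P.~C. Fife and J.~B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem[GLS90]{GLS90} G.~Gripenberg, S.-O. Londen, and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem[GR18]{GR18} P.~Gurevich and S.~Reichelt. Pulses in FitzHugh--Nagumo systems with rapidly oscillating coefficients. \emph{Multiscale Model. Simul.} 16 (2018); arXiv:1707.08176.

\bibitem[Has76]{Has76} S.~P. Hastings. On the existence of homoclinic and periodic orbits for the FitzHugh--Nagumo equations. \emph{Quart. J. Math.} 27 (1976), 123--134.

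\bibitem[Hei01]{Hei01} S.~Heinze. Wave solutions to reaction-diffusion systems in perforated domains. \emph{Z. Anal. Anwendungen} 20 (2001), 661--676.

\bibitem[Jon84]{Jon84} C.~K.~R.~T. Jones. Stability of the travelling wave solution of the FitzHugh--Nagumo system. \emph{Trans. Amer. Math. Soc.} 286 (1984), 431--469.

\bibitem[Lun95]{Lun95} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem[MSU07]{MSU07} K.~Matthies, G.~Schneider, and H.~Uecker. Exponential averaging for traveling wave solutions in rapidly varying periodic media. \emph{Math. Nachr.} 280 (2007), 408--422.

\bibitem[MR21]{MR21} A.~Mielke and S.~Reichelt. Traveling fronts in a reaction-diffusion equation with a memory term. arXiv:2104.12758.

\bibitem[NAY62]{NAY62} J.~Nagumo, S.~Arimoto, and S.~Yoshizawa. An active pulse transmission line simulating nerve axon. \emph{Proc. IRE} 50 (1962), 2061--2070.

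\bibitem[SH19]{SH19} W.~M. Schouten-Straatman and H.~J. Hupkes. Traveling waves for spatially discrete systems of FitzHugh--Nagumo type with periodic coefficients. \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem[Xin00]{Xin00} J.~Xin. Front propagation in heterogeneous media. \emph{SIAM Rev.} 42 (2000), 161--230.

\bibitem[Yan85]{Yan85} E.~Yanagida. Stability of fast travelling pulse solutions of the FitzHugh--Nagumo equations. \emph{J. Math. Biol.} 22 (1985), 81--104.

\end{thebibliography}

\end{document}
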